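\documentclass[reqno,11pt]{amsproc}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\setlist[enumerate]{label=(\alph*),itemsep=4pt,topsep=6pt}
\setlist[itemize]{label=$\triangleright$,itemsep=4pt,topsep=6pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\copi}{\mathsf{copy}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\CatHyp}{\mathsf{CatHyp}}
\newcommand{\gsCat}{\mathsf{gsCat}}
\newcommand{\FreeGS}{\mathsf{FreeGS}}
\newcommand{\Circ}{\mathsf{Circ}}
\newcommand{\hyp}{\mathsf{hyp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Iin}{\mathsf{in}}
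\newcommand{\Iout}{\mathsf{out}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\newterm}[1]{\textbf{#1}}

\title[Free gs-monoidal categories: a short proof]{A short proof of the universal property of free gs-monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	GS-monoidal categories, or CD categories, describe processes whose inputs can be copied and discarded, and they underlie categorical probability.
	Fritz and Liang have shown that the acyclic left monogamous cospans of labeled hypergraphs form the free gs-monoidal category on a monoidal signature, in the sense of a $2$-categorical universal property.
	We give a short and self-contained proof of their theorem, for arbitrary signatures and for targets that need not be strict.

	All copying and discarding is handled at once by the fact that deterministic morphisms form a category with finite products.
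	What remains is one induction on the number of boxes.
	It removes a box at the input end of a diagram, using the naturality of the symmetry and the interchange law.
	Functoriality and monoidality then require no further induction, and no strictification theorem is invoked.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Calculations in categorical probability are usually done with string diagrams in which wires may branch or end~\cite{cho2019,fritz2020}.
Such diagrams are interpreted in \newterm{gs-monoidal categories}, of which Markov categories are a special case.
The method is justified by the fact that the morphism denoted by a diagram depends only on how its boxes are connected, and that the axioms force no other identifications.

Corradini and Gadducci proved this for term graphs, which have one sort of wire and boxes with one output~\cite{corradini1999}.
For an arbitrary monoidal signature $\Sigma$, Fritz and Liang constructed a category $\FreeGS_\Sigma$ of cospans of hypergraphs and established an equivalence
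\[
	\gsCat(\FreeGS_\Sigma, \cC) \:\simeq\: \CatHyp(\Sigma, \hyp(\cC))_{\det}
\]
for every gs-monoidal category $\cC$~\cite[Theorem~4.1]{fritzliang}.\footnote{We always refer to the current arXiv version, which corrects an earlier formulation of the theorem.}
The right-hand side is the category of interpretations of $\Sigma$ in $\cC$, and the difficult part is to extend an interpretation to a functor.
Fritz and Liang do so by taking pieces of three kinds (discards, copies and boxes) off the output end of a diagram, guided by a complexity measure that counts all three.
Separate inductions then deal with permutations of interfaces, with the choice of piece, with composition by a single piece, with general composition, and with tensor products.
Most of these distinguish cases according to the kind of piece.

We prove the same theorem, with the following simplifications:
\begin{itemize}
	\item A diagram without boxes is interpreted in one step, by the universal property of a product.
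		There are no copy or discard pieces, and permutations need no separate treatment.
		The comonoid laws of $\cC$ are used only in the standard Lemma~\ref{fox}.
	\item Boxes are removed at the \emph{input} end (Lemma~\ref{remove}).
		A box fed only by input interfaces can be removed no matter what happens to its outputs, and doing so changes no wire.
	\item A single induction on the number of boxes shows that \emph{all} decompositions of a diagram have the same value (Lemma~\ref{welldefined}).
		Since decompositions can be concatenated and tensored with identities, this gives functoriality and monoidality as well.
	\item The strictification theorem for gs-monoidal categories~\cite{fongspivak} is not needed.
\end{itemize}
Sections~\ref{gs} and~\ref{construction} recall the definitions and prove two preparatory lemmas.
The theorem is stated and proved in Section~\ref{universal}.

\subsection*{Related work}

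Milosavljevi\'c, Piedeleu and Zanasi prove the dual of the $1$-categorical universal property~\cite{mpz}.
They factor a cospan into levels, and they build on the hypergraph description of free symmetric monoidal categories~\cite{bonchi} and on the presentation of finite sets and functions by commutative monoids.
We assume neither of these results.

Closer in spirit to our argument are the syntactic constructions of free categories by Stein~\cite[Section~7.3]{stein} and by Di Lavore, Jacobs and Rom\'an~\cite{djr}.
The latter work treats strict categories with an additional comparison operation.
Its morphisms are lists of statements modulo equations, including an interchange axiom, and functions between finite sets act on them by rewiring.
The two steps in the proof of Lemma~\ref{welldefined} are counterparts of rewiring and interchange.
We carry them out directly on cospans, so that there is no calculus to set up and then compare with hypergraphs.

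\subsection*{Origin of the ingredients}

The individual ideas below are known, and our contribution is to combine them into a short proof.
Lemma~\ref{fox} is due to Fox~\cite{fox}.
Evaluating a diagram by cutting it into layers, and proving that the cuts do not matter, goes back to Joyal and Street~\cite{joyalstreet}.
Applying a box while keeping a copy of all inputs is the usual semantics of a let-binding~\cite{moggi}, and is a \emph{bloom} in the terminology of~\cite{fullwood,fritzliang}.
Our induction follows the pattern of Newman's diamond lemma~\cite{newman}.
The definitions are those of~\cite{fritzliang}, and so is the routine argument for full faithfulness, which we include for completeness.

\subsection*{Notation and conventions}

Iterated tensor products are bracketed from the left unless stated otherwise, and the empty one is $I$.
We use two pieces of general background.
First, isomorphism classes of cospans in a category with finite colimits form a symmetric monoidal category under pushout and coproduct.
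Second, natural isomorphisms built from associators, unitors and symmetries agree whenever they have the same type and permute the factors in the same way~\cite[Section~XI.1]{maclane}.

\section{GS-monoidal categories and deterministic morphisms}
\label{gs}

\begin{definition}
	A \newterm{gs-monoidal category} is a symmetric monoidal category $\cC$ in which every object $A$ carries a commutative comonoid $\copi_A : A \to A \otimes A$, $\del_A : A \to I$, such that up to associators and unitors,
	\begin{equation}
		\label{mult}
		\begin{gathered}
			\copi_{A \otimes A'} = (\id_A \otimes \swap_{A,A'} \otimes \id_{A'}) \circ (\copi_A \otimes \copi_{A'}), \\
			\del_{A \otimes A'} = \del_A \otimes \del_{A'}, \qquad \copi_I = \del_I = \id_I.
		\end{gathered}
	\end{equation}
	A morphism $u : A \to A'$ is \newterm{deterministic} if $\copi_{A'} \circ u = (u \otimes u) \circ \copi_A$ and $\del_{A'} \circ u = \del_A$.
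\end{definition}

\begin{definition}
	A \newterm{strong gs-monoidal functor} is a symmetric monoidal functor $F$, with coherence isomorphisms $\phi_{A,A'} : FA \otimes FA' \to F(A \otimes A')$ and $\phi_0 : I \to FI$, that satisfies
	\begin{equation}
		\label{gsfunctor}
		F(\copi_A) = \phi_{A,A} \circ \copi_{FA}, \qquad F(\del_A) = \phi_0 \circ \del_{FA}.
	\end{equation}
	It is \newterm{strict} if its coherence isomorphisms are identities.
	Strong gs-monoidal functors and monoidal natural transformations are the $1$-cells and $2$-cells of the $2$-category $\gsCat$.
\end{definition}

\begin{lemma}[Fox]
	\label{fox}
	The deterministic morphisms form a symmetric monoidal subcategory $\cC_{\det}$ containing all $\copi_A$ and $\del_A$.
	For $n \ge 0$ and any bracketing, $A_1 \otimes \cdots \otimes A_n$ is a categorical product in $\cC_{\det}$, where the projection $\pi_i$ discards all factors but the $i$-th.
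\end{lemma}

\begin{proof}
	Composites of deterministic morphisms are clearly deterministic.
	So are their tensor products and the structure isomorphisms of $\cC$, by~\eqref{mult} together with naturality and coherence.
	The first determinism equation for $\copi_A$ says that $(\copi_A \otimes \copi_A) \circ \copi_A$ is invariant under swapping the two middle outputs, which holds by coassociativity and commutativity.
	The remaining equations for $\copi_A$ and $\del_A$ follow from the counit law and~\eqref{mult}.

	A deterministic $u : A \to I$ satisfies $u = \del_I \circ u = \del_A$, so $I$ is terminal in $\cC_{\det}$.
	Given deterministic $u_i : A \to A_i$, the morphism $(u_1 \otimes u_2) \circ \copi_A$ has components $u_1$ and $u_2$ by the counit law.
	The counit law and~\eqref{mult} also give $(\pi_1 \otimes \pi_2) \circ \copi_{A_1 \otimes A_2} = \id$, so that a deterministic $u : A \to A_1 \otimes A_2$ is determined by its components:
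	\[
		u = (\pi_1 \otimes \pi_2) \circ \copi_{A_1 \otimes A_2} \circ u = (\pi_1 u \otimes \pi_2 u) \circ \copi_A.
	\]
	Products with more factors are obtained by iteration.
\end{proof}

\section{Construction of free gs-monoidal categories}
\label{construction}

A \newterm{hypergraph} $G$ has a set of wires $W(G)$ and a set of boxes $B(G)$, and each box has a finite list of input wires and a finite list of output wires.
Morphisms of hypergraphs map wires to wires and boxes to boxes, preserving these lists.
Fix an arbitrary hypergraph $\Sigma$, the \newterm{monoidal signature}.
We call its wires \newterm{sorts} and its boxes \newterm{generators}, and write $g : U \to V$ for a generator with input list $U$ and output list $V$.
A hypergraph is \newterm{labeled} if it comes with a morphism to $\Sigma$.

A word $X$ of sorts is regarded as the labeled set of its positions, and thereby as a labeled hypergraph without boxes.
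All maps between labeled sets are understood to preserve labels.
The concatenation $XY$ is then a coproduct, and we write $[r,s]$ for copairing.
In a labeled hypergraph $G$, a box $b$ has a label $g_b : U_b \to V_b$, and its two lists are maps
\[
	\Iin_b : U_b \longrightarrow W(G), \qquad \Iout_b : V_b \longrightarrow W(G).
\]
We say that $b$ \newterm{feeds} $c$ if some output wire of $b$ is an input wire of $c$.

\begin{definition}
	A \newterm{gs-monoidal string diagram} from a word $X$ to a word $Y$, or just a diagram, is a cospan $X \xrightarrow{\;p\;} G \xleftarrow{\;q\;} Y$ of finite labeled hypergraphs satisfying:
	\begin{itemize}
		\item \newterm{Left monogamy}: $p$ and the maps $\Iout_b$ together form a bijection
			\[
				X + \coprod_{b \in B(G)} V_b \longrightarrow W(G).
			\]
		\item \newterm{Acyclicity}: there are no boxes $b_1, \ldots, b_n, b_{n+1} = b_1$ with $n \ge 1$ such that each $b_i$ feeds $b_{i+1}$.
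	\end{itemize}
	The category $\FreeGS_\Sigma$ has words as objects and isomorphism classes of diagrams as morphisms.
	Composition is given by pushout, and the tensor product by concatenation and disjoint union.
\end{definition}

To see that diagrams are closed under composition, let $Y \xrightarrow{\;p'\;} H \xleftarrow{\;q'\;} Z$ be a second one.
As $p'$ is injective, the pushout has boxes $B(G) + B(H)$ and wires $W(G) + (W(H) \setminus p'(Y))$, with each occurrence of a wire $p'(y)$ replaced by $q(y)$.
The second summand consists exactly of the outputs of the boxes of $H$, so left monogamy holds.
It also follows that a box of $H$ feeds just the boxes that it fed in $H$.
A cycle would therefore lie entirely in $G$ or entirely in $H$, and there is none.
Closure under tensor products is clear.

Each generator $g : U \to V$ gives a diagram $\gen{g} : U \to V$, with wires $U + V$ and one box, labeled $g$.
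Both the lists of this box and the legs are the two inclusions.

A diagram without boxes is called \newterm{circuitry}.
Its left leg is a bijection, so as a morphism $X \to Y$ it equals
\[
	r^* \coloneqq \bigl( X \xrightarrow{\;\id\;} X \xleftarrow{\;r\;} Y \bigr)
\]
for a unique map $r : Y \to X$.
We have $(r \circ s)^* = s^* \circ r^*$ and $(r + s)^* = r^* \otimes s^*$.
The morphisms $\swap_{X,Y}$, $\copi_X$ and $\del_X$ are defined as the circuitry associated with the block exchange $YX \to XY$, the codiagonal $XX \to X$ and the empty map $\emptyset \to X$.
The comonoid laws and~\eqref{mult} are then evident equations between maps.
Thus $\FreeGS_\Sigma$ is a strict gs-monoidal category, and the circuitry forms a gs-monoidal subcategory $\Circ_\Sigma$.

\subsection*{Initial boxes}

Let $\alpha$ be a diagram $X \xrightarrow{\;p\;} G \xleftarrow{\;q\;} Z$.
A box $b$ is \newterm{initial} if $\Iin_b = p \circ s_b$ for some map $s_b : U_b \to X$, which is then unique.
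For distinct initial boxes $b_1, \ldots, b_t$, define
\[
	\alpha \setminus (b_1, \ldots, b_t) \: : \: X V_{b_1} \cdots V_{b_t} \longrightarrow Z
\]
by deleting these boxes, keeping all wires, and extending the left leg to $[p, \Iout_{b_1}, \ldots, \Iout_{b_t}]$.
This is again a diagram, since the bijection of left monogamy is unchanged.
Only $t = 1$ and $t = 2$ will be needed.

Whenever we write $\alpha$ as a composite, we fix an isomorphism of cospans witnessing this.
Any choice will do.
Every occurrence of a generator in the composite then \newterm{contributes} a definite box of $G$.

\begin{lemma}
	\label{remove}
	Let $\alpha : X \to Z$ be a diagram.
	\begin{enumerate}
		\item\label{exists} If $\alpha$ has a box, then it has an initial box.
		\item\label{split} For distinct initial boxes $b_1, \ldots, b_t$,
			\[
				\alpha = \bigl( \alpha \setminus (b_1, \ldots, b_t) \bigr) \circ \bigl( \id_X \otimes \gen{g_{b_1}} \otimes \cdots \otimes \gen{g_{b_t}} \bigr) \circ [\id_X, s_{b_1}, \ldots, s_{b_t}]^*,
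			\]
			where the $i$-th generator contributes $b_i$.
		\item\label{unique} If $\alpha = \beta \circ (\id_X \otimes \gen{g}) \circ [\id_X, s]^*$, where $g$ contributes $b$, then $b$ is initial, $g = g_b$, $s = s_b$ and $\beta = \alpha \setminus b$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	By left monogamy, a box that is not initial is fed by some box.
	So~\ref{exists} follows from finiteness and acyclicity.

	For any generators $g_i : U_i \to V_i$ and maps $s_i : U_i \to X$, consider
	\[
		\gamma \coloneqq \bigl( \id_X \otimes \gen{g_1} \otimes \cdots \otimes \gen{g_t} \bigr) \circ [\id_X, s_1, \ldots, s_t]^*.
	\]
	Its set of wires is $X V_1 \cdots V_t$, its $i$-th box has inputs $s_i$ and outputs $V_i$, and its right leg is the identity on wires.
	Hence for any diagram $\beta : X V_1 \cdots V_t \to Z$, with left leg $[p, o_1, \ldots, o_t]$ say, the pushout $\beta \circ \gamma$ has the same wires as $\beta$.
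	It arises from $\beta$ by adding, for each $i$, a box with label $g_i$, inputs $p \circ s_i$ and outputs $o_i$, and by restricting the left leg to $p$.
	Both~\ref{split} and~\ref{unique} can be read off from this description.
\end{proof}

\begin{definition}
	A \newterm{slice} is a morphism $\id_A \otimes \gen{g} \otimes \id_{A'}$, given together with the words $A, A'$ and the generator $g$.
	A \newterm{decomposition} of $\alpha$ is an expression $\alpha = \gamma_n \circ \cdots \circ \gamma_1$ in which every $\gamma_i$ is circuitry or a slice.
\end{definition}

\begin{corollary}
	\label{generation}
	Every diagram has a decomposition.
	As a symmetric monoidal category, $\FreeGS_\Sigma$ is generated by the morphisms $\gen{g}$, $\copi_w$ and $\del_w$, for generators $g$ and sorts $w$.
\end{corollary}

\begin{proof}
	For the first claim, remove one initial box at a time using Lemma~\ref{remove}.
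	For the second, note that every map between words is a bijection followed by a sum of maps $w \cdots w \to w$.
	The associated circuitry is therefore built from symmetries, identities, discards and iterated copies.
\end{proof}

\section{The universal property}
\label{universal}

Following Walters~\cite{walters}, the category $\CatHyp(\Sigma, \hyp(\cC))_{\det}$ is defined in~\cite{fritzliang} in terms of categories internal to hypergraphs.
Its definition unfolds as follows.
\begin{itemize}
	\item An object is an \newterm{interpretation} $f$.
		It assigns an object $f(w)$ of $\cC$ to every sort $w$, and a morphism $f(g) : f(U) \to f(V)$ to every generator $g : U \to V$, where
		\[
			f(w_1 \cdots w_n) \coloneqq f(w_1) \otimes \cdots \otimes f(w_n).
		\]
	\item A morphism $f \to f'$ is a family of deterministic morphisms $\tau_w : f(w) \to f'(w)$ such that, with $\tau_{w_1 \cdots w_n} \coloneqq \tau_{w_1} \otimes \cdots \otimes \tau_{w_n}$, every generator $g : U \to V$ satisfies
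		\begin{equation}
			\label{intertwine}
			\tau_V \circ f(g) = f'(g) \circ \tau_U.
		\end{equation}
\end{itemize}
A strong gs-monoidal functor $F : \FreeGS_\Sigma \to \cC$ restricts to the interpretation
\[
	F^\flat(w) \coloneqq F(w), \qquad F^\flat(g) \coloneqq \Phi_V^{-1} \circ F(\gen{g}) \circ \Phi_U,
\]
where $\Phi_X : F^\flat(X) \to F(X)$ is the iterated coherence isomorphism.
A monoidal transformation restricts to its components at the sorts.

\begin{theorem}[Fritz and Liang]
	\label{main}
	For every monoidal signature $\Sigma$ and every gs-monoidal category $\cC$, restriction is an equivalence of categories
	\[
		\gsCat(\FreeGS_\Sigma, \cC) \longrightarrow \CatHyp(\Sigma, \hyp(\cC))_{\det}.
	\]
\end{theorem}

We show that restriction is fully faithful, and then that it is surjective on objects.

\subsection*{Full faithfulness}

Let $F, F' : \FreeGS_\Sigma \to \cC$ be strong gs-monoidal functors.
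Any family $\tau_w : F(w) \to F'(w)$ extends uniquely to a family $\eta_X : F(X) \to F'(X)$ that commutes with the coherence isomorphisms.
Indeed this requirement forces $\eta_X = \Phi'_X \circ \tau_X \circ \Phi_X^{-1}$, and this formula meets it by the associativity and unit axioms of $F$ and $F'$.

The morphisms at which $\eta$ is natural include the identities and symmetries, and are closed under composition and tensor product.
By Corollary~\ref{generation}, $\eta$ is thus natural if and only if it is natural at all $\copi_w$, $\del_w$ and $\gen{g}$.
By~\eqref{gsfunctor}, the first two conditions say that $\tau_w$ is deterministic, and the third is~\eqref{intertwine}.
Hence restriction is bijective on hom-sets.

\subsection*{The functor on circuitry}

Now fix an interpretation $f$.
We first construct a strong gs-monoidal functor $F_0 : \Circ_\Sigma \to \cC$ with $F_0(X) = f(X)$.

Consider two tensor products of objects $f(w)$, bracketed in any way, possibly with units inserted, and indexed by words $X$ and $Y$.
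By Lemma~\ref{fox}, for every map $r : Y \to X$ there is exactly one deterministic morphism $u$ from the first to the second such that $\pi_j \circ u = \pi_{r(j)}$ for all positions $j$ of $Y$.
We say that $r$ \newterm{describes} $u$.
Composing with projections, and using naturality and the counit law, shows the following:
\begin{itemize}
	\item Composites and tensor products are described by the reversed composites and the sums of the describing maps.
	\item Associators and unitors are described by identity maps, while $\swap$, $\copi$ and $\del$ are described by the block exchange, the codiagonal and the empty map.
\end{itemize}
Let $F_0(r^*) : f(X) \to f(Y)$ be the morphism described by $r$.
Let $\phi_{X,Y} : f(X) \otimes f(Y) \to f(XY)$ be the isomorphism described by $\id_{XY}$, and put $\phi_0 \coloneqq \id_I$.
Then $(F_0, \phi, \phi_0)$ is a strong gs-monoidal functor, because both sides of each required equation are described by the same map.
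This map is $r \circ s$ for preservation of composition, $r + s$ for naturality of $\phi$, an identity for preservation of identities and for the associativity and unit axioms, the block exchange for the symmetry axiom, and the codiagonal or the empty map for~\eqref{gsfunctor}.

\subsection*{The value of a decomposition}

For arbitrary morphisms $u : f(X) \to f(X')$ and $v : f(Y) \to f(Y')$ of $\cC$, put
\[
	u \boxtimes v \:\coloneqq\: \phi_{X',Y'} \circ (u \otimes v) \circ \phi_{X,Y}^{-1} \: : \: f(XY) \longrightarrow f(X'Y').
\]
This is a bifunctor on the category $\cD$ with words as objects and $\cD(X,Y) \coloneqq \cC(f(X), f(Y))$.
The associators, unitors and symmetries of $\cC$ are natural with respect to all morphisms.
So the axioms just verified imply that $\boxtimes$ is strictly associative and unital, with natural symmetry $F_0(\swap_{X,Y}) = \phi_{Y,X} \circ \swap \circ \phi_{X,Y}^{-1}$.
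Thus $\cD$ is a strict symmetric monoidal category, and $F_0 : \Circ_\Sigma \to \cD$ is a strict symmetric monoidal functor.

The \newterm{value} of a decomposition is the composite in $\cD$ obtained by the replacements
\[
	r^* \longmapsto F_0(r^*), \qquad\quad \id_A \otimes \gen{g} \otimes \id_{A'} \longmapsto \id_A \boxtimes f(g) \boxtimes \id_{A'}.
\]

\subsection*{Well-definedness}

The following lemma is the core of the proof.

\begin{lemma}
	\label{welldefined}
	All decompositions of a diagram $\alpha : X \to Z$ have the same value, denoted $F(\alpha)$.
\end{lemma}

\begin{proof}
	We use induction on the number of boxes of $\alpha$, which is the number of slices in any decomposition.
	If it is zero, then every value equals $F_0(\alpha)$.
	Otherwise, say that a decomposition \newterm{starts at} the box contributed by its rightmost slice.

	\smallskip
	\emph{Step 1. If a decomposition starts at $b$, then $b$ is initial and the value is}
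	\[
		v_b \coloneqq F(\alpha \setminus b) \circ \bigl( \id_X \boxtimes f(g_b) \bigr) \circ F_0([\id_X, s_b]^*).
	\]
	Let $g : U \to V$ be the generator in the rightmost slice.
	Naturality of the symmetry gives
	\[
		\id_A \otimes \gen{g} \otimes \id_{A'} = (\id_A \otimes \swap_{A',V}) \circ (\id_{AA'} \otimes \gen{g}) \circ (\id_A \otimes \swap_{U,A'}),
	\]
	so we can arrange for that slice to have the form $\id_A \otimes \gen{g}$.
	The factors to its right compose to circuitry $[r,s]^*$ for some $r : A \to X$ and $s : U \to X$.
	Since $[r,s] = [\id_X, s] \circ (r + \id_U)$, the interchange law gives
	\begin{align*}
		(\id_A \otimes \gen{g}) \circ [r,s]^*
		& = (\id_A \otimes \gen{g}) \circ (r^* \otimes \id_U) \circ [\id_X, s]^* \\
		& = (r^* \otimes \id_V) \circ (\id_X \otimes \gen{g}) \circ [\id_X, s]^*.
	\end{align*}
	These rewritings preserve the value, because $F_0$ is strict symmetric monoidal and the same two laws hold for $f(g)$ in $\cD$.
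	They affect only a segment whose sole box is $b$, so the result still starts at $b$.
	It has the form $\beta \circ (\id_X \otimes \gen{g}) \circ [\id_X, s]^*$, with $\beta$ decomposed in some way.
	The claim now follows from Lemma~\ref{remove}\ref{unique} and the induction hypothesis for $\beta = \alpha \setminus b$.

	\smallskip
	\emph{Step 2. For distinct initial boxes $b$ and $c$, we have $v_b = v_c$.}
	By Lemma~\ref{remove}\ref{split},
	\[
		\alpha = \bigl( \alpha \setminus (b,c) \bigr) \circ \bigl( \id_X \otimes \gen{g_b} \otimes \gen{g_c} \bigr) \circ [\id_X, s_b, s_c]^*.
	\]
	Choose a decomposition of the left factor, and write the middle factor as
	\[
		(\id_{X V_b} \otimes \gen{g_c}) \circ (\id_X \otimes \gen{g_b} \otimes \id_{U_c})
		\quad \text{or} \quad
		(\id_X \otimes \gen{g_b} \otimes \id_{V_c}) \circ (\id_{X U_b} \otimes \gen{g_c}).
	\]
	The two resulting decompositions of $\alpha$ start at $b$ and at $c$, so their values are $v_b$ and $v_c$ by Step~1.
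	These values agree by the interchange law in $\cD$.
\end{proof}

\subsection*{Functoriality and monoidality}

By Corollary~\ref{generation} and Lemma~\ref{welldefined}, $F$ is defined on all morphisms of $\FreeGS_\Sigma$.
It extends $F_0$ and satisfies $F(\gen{g}) = f(g)$.
Concatenating decompositions gives
\[
	F(\beta \circ \alpha) = F(\beta) \circ F(\alpha).
\]
Tensoring all factors of a decomposition with an identity produces another decomposition, so that $F(\alpha \otimes \id) = F(\alpha) \boxtimes \id$ and $F(\id \otimes \beta) = \id \boxtimes F(\beta)$.
Composing these two equations gives
\[
	F(\alpha \otimes \beta) = F(\alpha) \boxtimes F(\beta).
\]
For $F$ regarded as a functor to $\cC$ with $F(X) = f(X)$, this says that $\phi$ is natural on all of $\FreeGS_\Sigma$.
The other axioms of a strong gs-monoidal functor involve only circuitry, so $(F, \phi, \phi_0)$ inherits them from $F_0$.

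Finally, the iterated coherence isomorphism $\Phi_X : f(X) \to f(X)$ is described by $\id_X$, and is therefore the identity.
Hence $F^\flat = f$, and the proof of Theorem~\ref{main} is complete. \qed

\subsection*{\texorpdfstring{$1$}{1}-Categorical universal property}

The strict version of the theorem comes out of the same construction.

\begin{corollary}
	If $\cC$ is a strict gs-monoidal category, then every interpretation of $\Sigma$ in $\cC$ is the restriction of exactly one strict gs-monoidal functor $\FreeGS_\Sigma \to \cC$.
\end{corollary}

\begin{proof}
	In this case $f(X) \otimes f(Y)$ and $f(XY)$ are the same object with the same projections.
	So $\phi_{X,Y}$ is the identity, and the functor $F$ above is strict.
	Uniqueness follows from Corollary~\ref{generation}.
\end{proof}

The universal property of free Markov categories is derived from Theorem~\ref{main} in~\cite[Section~6]{fritzliang}, and that derivation is unaffected by the change of proof.

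\end{document}
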